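\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\ds}{D_{s0}^*(2317)}
\newcommand{\mV}{\mathcal V}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{\Large\bf On the large-$N_C$ fate of the $D^*_{s0}(2317)$ and its nonstrange partners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In unitarized chiral effective field theory the $\ds$ pole moves away from the real axis as $N_C$ grows, which has been taken as evidence against a quark-antiquark nature. We determine the end points of such trajectories analytically. For the coupled-channel $U(3)$ amplitude at next-to-leading order we prove that all poles away from $s=0$ escape as $|\sqrt s|\sim(N_C/\ln N_C)^{1/4}$, and that acausal poles appear at the same scale. We then include the $\bar qq$ scalars that exist at large $N_C$ and show that the conclusion is reversed above a critical coupling. Let $\hat h$ be the normalized axial coupling of the lightest scalar, with a mass in the quark-model range, and $\delta_1\ge90^\circ$ the phase shift at this mass. For every elastic kernel with positive spectral weight, the $\ds$ pole ends on the $\bar qq$ state, with a width of order $1/N_C$, if $\hat h>1.036\max\{\cos(\delta_1/2),1/2\}$. This holds for any remaining spectrum, and for $\delta_1\le120^\circ$ the bound is optimal within $3.6\%$. The same criterion is proved for the lighter $D_0^*$ pole. In the $DK$ channel it is met with current estimates of the coupling, in amplitudes where the $\ds$ is about $70\%$ molecular at $N_C=3$.
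\end{abstract}
{\small PACS numbers: 11.15.Pg, 12.39.Fe, 13.75.Lb, 14.40.Lb}

\section{Introduction}

The $\ds$~\cite{babar} lies slightly below the $DK$ threshold and about 160~MeV below the $c\bar s$ scalar of the quark model~\cite{GI}. Its dependence on the number of colors is a natural probe of its nature, since an ordinary meson has a mass of order one and a width of order $1/N_C$~\cite{largeN}. Guo, Mei{\ss}ner and Yao~\cite{GMY} followed numerically the $\ds$ and the two poles with strangeness and isospin $(S,I)=(0,1/2)$ up to $N_C=30$, using unitarized $U(3)$ chiral amplitudes at next-to-leading order (NLO). None of the poles approached the real axis, and they concluded that these states do not behave as $\bar qq$ mesons. The same argument was recently applied to the axial partners~\cite{LXGY}.

The kernels in these works contain no positive-parity $\bar qq$ mesons, although such mesons are present at large $N_C$. It is known that a bare state can be hidden in a subtraction constant~\cite{OO,HJH}, and that the end point of the $f_0(500)$ trajectory depends on the input~\cite{sigma}. Bare $c\bar s$ states have been added to the chiral $DK$ interaction at $N_C=3$~\cite{bare}. In unitarized quark models, the $\ds$ and the dressed bare state can lie on different trajectories~\cite{UQM}, and the decoupling of a molecule from a tower of bare states was studied in Ref.~\cite{HN}. Closest to our question is Ref.~\cite{Nawa}, which locates the exchange of character between a molecular and a $\bar qq$ pole through the exceptional points of a two-level model. To our knowledge, there is no proven criterion that decides where the $\ds$ pole ends without specifying the whole kernel.

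The main result of this work is such a criterion, Eq.~\eqref{crit}, together with a proof that it is nearly optimal. It involves one coupling and one phase shift. We also solve the limit $N_C\to\infty$ of the full coupled-channel amplitude of Ref.~\cite{GMY}. This confirms the trend found there and gives its exact rate, but it also shows that this amplitude could not have produced a narrow state.

Sect.~\ref{s.amp} defines the amplitudes. The poles are analyzed in Sect.~\ref{s.pole}, and we conclude in Sect.~\ref{s.con}. An inequality for the loop function is proved in the Appendix.

\section{Unitarized amplitudes with and without $\bar qq$ states}\label{s.amp}

As in Ref.~\cite{GMY}, we treat $N_C$ as a continuous parameter and use the $S$-wave amplitude~\cite{OO,OM}
\begin{equation}\label{T}
T(s)=[1-\mV(s)g(s)]^{-1}\mV(s)\,.
\end{equation}
For a channel with heavy and light masses $M$ and $m$, we define
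\begin{gather}
s_0=M^2+m^2,\qquad \Delta=M^2-m^2,\qquad s_+=(M+m)^2,\qquad L=\ln(M/m),\nonumber\\
b=\cosh L,\qquad c=L\tanh\frac L2,\qquad z=\frac{s-s_0}{2Mm}=\cosh\theta\,.
\end{gather}
For $\im s\ge0$ we take $\re\theta\ge0$ and $0\le\im\theta\le\pi$. The loop function $G=-16\pi^2g$ on the first and second Riemann sheets is then
\begin{equation}\label{G}
G^{\rm I,II}=G_0+\frac{c(z-1)-(\theta\mp i\pi)\sinh\theta}{z+b}\,,\qquad
G_0=-a-\ln\frac{M^2}{\mu^2}+\frac{2mL}{M+m}\,,
\end{equation}
where $a$ is the subtraction constant at $\mu=1$~GeV. Above threshold $\im G^{\rm I}=\pi\rho$, with $\rho=\sinh\theta/(z+b)$. The once-subtracted dispersion relation gives $\im G^{\rm I}>0$ in the whole upper half-plane. For numerical constants we use $M=1.867$~GeV and $m=0.496$ or $0.138$~GeV.

The first kernel that we consider is the $S$-wave projection of the NLO amplitude~\cite{GMY}
\begin{equation}\label{NLO}
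V=\frac1{F^2}\Big[\frac{C_{\rm LO}}4(s-u)-4C_0h_0+2C_1h_1-2C_{24}(2h_2\,p_2\!\cdot\!p_4+h_4Y)+2C_{35}(h_3\,p_2\!\cdot\!p_4+h_5Y)\Big],
\end{equation}
with $Y=p_1\!\cdot\!p_2\,p_3\!\cdot\!p_4+p_1\!\cdot\!p_4\,p_2\!\cdot\!p_3$. The $h_i$ are low-energy constants, and the flavor matrices $C_i$ are tabulated in Ref.~\cite{GMY}. We only need the limit $C$ of $C_{35}$ at ideal $\eta$-$\eta'$ mixing. In the bases $(DK,D_s\eta,D_s\eta')$ and $(D\pi,D\eta,D_s\bar K,D\eta')$ it is
\begin{equation}\label{C}
C^{(1,0)}=\begin{pmatrix}2&-1&-\sqrt2\\-1&0&0\\-\sqrt2&0&2\end{pmatrix},\qquad
C^{(0,1/2)}=\begin{pmatrix}1&\sqrt3&\sqrt{3/2}&0\\ \sqrt3&1&\sqrt{1/2}&0\\ \sqrt{3/2}&\sqrt{1/2}&1&1\\0&0&1&0\end{pmatrix}.
\end{equation}
The characteristic polynomials are $(\lambda-1)(\lambda^2-3\lambda-2)$ and $(\lambda^2-1)(\lambda^2-3\lambda-2)$. In each case the eigenvalues are simple, nonzero and of both signs.

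The second type of kernel contains $\bar qq$ poles. Here we treat elastic $DK$ scattering with $I=0$ and elastic $D\pi$ scattering with $I=1/2$, and write
\begin{equation}\label{Tv}
\nu=\frac{N_C}3\,,\qquad \mV=-\frac{16\pi^2}{\nu}\,v\,,\qquad T=-\frac{16\pi^2v}{\nu-vG}\,.
\end{equation}
We call $v$ a \emph{positive kernel} if
\begin{itemize}
\item[(i)] it is analytic off the real axis, with $v(s^*)=v(s)^*$ and $\im v>0$ for $\im s>0$;
\item[(ii)] it has an Adler zero $s_A$ with $\Delta^2/s_0\le s_A<s_+$, and it is analytic around the interval $[s_A,s_1]$ except for a simple pole $v\simeq R/(s_1-s)$ at $s_1>s_+$.
\end{itemize}
The pole is the lightest $\bar qq$ scalar. Property (i) is the Herglotz property used by Castillejo, Dalitz and Dyson~\cite{CDD}. It admits infinitely many further resonances, as well as left-hand cuts of the appropriate sign.

A function that is analytic for $\im y>0$, has a negative imaginary part there and behaves as $1/y$ at infinity is the Cauchy transform of a probability measure $\sigma$ on the real line~\cite{Akh}. Hence
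\begin{equation}\label{rep}
v=v'(s_A)\int\frac{d\sigma(y')}{y-y'}\,,\qquad y=\frac1{s-s_A}\,.
\end{equation}
The lightest scalar sits at $y_1=1/(s_1-s_A)$ and carries the weight
\begin{equation}\label{h}
\hat h^2=\frac{R}{v'(s_A)(s_1-s_A)^2}\le1\,.
\end{equation}
Thus $\hat h^2$ is the fraction of the Weinberg-Tomozawa slope supplied by this state.

Resonance chiral Lagrangians provide examples. Adding scalar antitriplets with squared masses $s_n$ and couplings $g_n$, normalized as $g_0$ in Ref.~\cite{Du}, to the leading and $h_1$ terms of Eq.~\eqref{NLO} gives
\begin{align}
-F^2V_{DK}&=\frac{s-u}2+4h_1m^2+\sum_ng_n^2\frac{(s-s_0)^2}{s_n-s}\,,\label{res}\\
-F^2V_{D\pi}&=\frac{s-u}2+2h_1m^2+\sum_ng_n^2\Big[\frac34\frac{(s-s_0)^2}{s_n-s}-\frac14\frac{(u-s_0)^2}{s_n-u}\Big].\nonumber
\end{align}
The $S$-wave projection averages $u$ over the segment from $2s_0-s$ to $\Delta^2/s$, on which $\im u<0$ if $\im s>0$. Both $1/(s_n-s)$ and $-1/(s_n-u)$ therefore have positive imaginary parts. After these pole terms are split off, the remainders are, up to constants,
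\[
\Big(\frac34-w\Big)s-\frac{\Delta^2}{4s}\qquad\text{and}\qquad\Big(\frac34-\frac{7w}8\Big)s-\frac{(2-w)\Delta^2}{8s}\,,\qquad w=\sum_ng_n^2\,.
\]
So (i) holds for any tower with $w\le3/4$. In the heavy-quark, chiral and large-$N_C$ limits, the Adler-Weisberger sum rule~\cite{CP} gives $w\le1-g_*^2$, where $g_*$ is the $D^*D\pi$ axial coupling. This ensures $w\le3/4$ for $g_*\ge1/2$. In the same limits $\hat h=g_1$ for $DK$ and $\hat h=\sqrt3\,g_1/2$ for $D\pi$.

Finally, the $S$ matrix is $e^{2i\delta}=(\nu/v-G^{\rm II})/(\nu/v-G^{\rm I})$. Since $1/v$ vanishes at $s_1$, the phase shift there, taken between $0$ and $\pi$, is
\begin{equation}\label{delta}
\delta_1=\pi-\alpha(s_1)\,,\qquad \alpha(s)\equiv-\arg G^{\rm II}(s)\,.
\end{equation}
This relation trades the subtraction constant for an observable.

\section{Pole analyses with varying $N_C$}\label{s.pole}

\subsection{Asymptotics of the coupled-channel NLO amplitude}

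Consider Eq.~\eqref{NLO} with $(S,I)=(1,0)$ or $(0,1/2)$. We assume only that, as $N_C\to\infty$, the mixing becomes ideal, $F^2/N_C\to f^2>0$, the masses have positive limits, and $a$ and the $h_i$ have finite limits with $h_4\to0$ and $h_5\ne0$. All the scalings used in Ref.~\cite{GMY} are of this form. With the limiting value of $h_5$, let
\begin{equation}
\bar s=\Big(\frac{48\pi^2f^2N_C}{|h_5|\ln N_C}\Big)^{1/2}.
\end{equation}

The projected kernel is a Laurent polynomial with powers from $s^{-2}$ to $s^2$. At large $s$ the average of $Y$ is $s^2/4+s^2/12$, so the coefficient of $s^2$ in $F^2\mV$ tends to $2h_5C/3$. On every sheet, $g$ is bounded on bounded sets away from $s=0$, and $16\pi^2g=\ln|s|+O(1)$ at infinity.

Fix a small $\epsilon>0$ and let $N_C$ be large. For $\epsilon\le|s|\le\epsilon\bar s$ these estimates give $\|\mV g\|=O(\epsilon^2)+o(1)<1$. For $|s|\ge\bar s/\epsilon$ they give $\|(\mV g)^{-1}\|=O(\epsilon^2)<1$, because $C$ is invertible. Neither region contains a pole. In the annulus between them we put $s=\zeta\bar s$ and obtain, uniformly,
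\begin{equation}
\det(1-\mV g)\ \longrightarrow\ \det\big[1-{\rm sgn}(h_5)\,\zeta^2C\big].
\end{equation}
Hence \emph{every pole that stays away from the kinematical singularity at $s=0$ satisfies}
\begin{equation}\label{law}
s_{\rm pole}^2=\frac{48\pi^2f^2}{h_5\lambda}\,\frac{N_C}{\ln N_C}\,[1+o(1)]\,,
\end{equation}
\emph{where $\lambda$ is $1$, $(3\pm\sqrt{17})/2$ or, for $(S,I)=(0,1/2)$, also $-1$.}

If $h_5\lambda<0$, the limiting zeros $\zeta=\pm i/\sqrt{|\lambda|}$ are simple and off the real axis. By Hurwitz's theorem each of them attracts exactly one pole on every sheet, and the ratio of width to mass of these poles tends to 2. Such a $\lambda$ exists for either sign of $h_5$, and the statement includes the physical sheet. The amplitude therefore violates causality at the very scale to which its poles move. Spurious poles of this kind are familiar from Pad\'e amplitudes~\cite{Qin}.

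The same proof gives $|\sqrt s|\sim(N_C/\ln N_C)^{1/(2n)}$ for any Laurent kernel of degree $n\ge1$, provided $N_C\mV$ converges and the limit has an invertible leading coefficient. For $n=1$ this supplies the logarithm omitted in the estimate of Ref.~\cite{Nawa}. A growth $\Gamma\propto N_C^{p}$ with $p\ge1/2$ is thus impossible asymptotically for such kernels. Exponents in this range were reported numerically for the axial states~\cite{LXGY}, whose kernel also contains exchange graphs that we do not analyze.

Eq.~\eqref{law} holds whatever the outcome of the fit. The absence of a narrow limiting state is thus a property of the form of the kernel, and we now turn to kernels that allow both outcomes.

\subsection{Trajectories in the presence of $\bar qq$ states}\label{s.main}

We consider the mass windows
\begin{equation}\label{win}
2.47~{\rm GeV}\le\sqrt{s_1}\le2.55~{\rm GeV}\quad(DK),\qquad 2.25~{\rm GeV}\le\sqrt{s_1}\le2.41~{\rm GeV}\quad(D\pi),
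\end{equation}
which contain the quark-model values 2.48 and 2.40~GeV~\cite{GI}. Lighter states are covered at the end of this subsection. Our criterion is
\begin{equation}\label{crit}
\delta_1\ge\frac\pi2\,,\qquad \hat h>\frac{\max\{\cos(\delta_1/2),\,1/2\}}{\cos(\pi/12)}\,.
\end{equation}
It refers to the poles in the lens-shaped region
\begin{equation}\label{lens}
\Lambda=\Big\{s:\ \Big|\arg\frac{s-s_A}{s_1-s}\Big|<\gamma\Big\},\qquad
\gamma=\frac{5\pi}{12}+\frac\beta2\,,\qquad\beta=\max\Big\{\frac\pi3,\,\pi-\delta_1\Big\}.
\end{equation}
This region is bounded by two circular arcs from $s_A$ to $s_1$, and $105^\circ\le\gamma\le120^\circ$. It contains every bound state above the Adler zero, in particular the $\ds$. For $D\pi$ it contains the position $\sqrt s=(2114\pm111i)$~MeV of the lighter $D_0^*$~\cite{GMY}, where the angle in Eq.~\eqref{lens} is below $85^\circ$ for all allowed $s_A$ and $s_1$.

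We allow $v$ and $a$ to depend on $N_C$ in any way, as long as $a$, $s_A$, $s_1$ and, uniformly near the closure of $\Lambda$, the function $(s_1-s)v$ are continuous in $1/N_C\in[0,1/3]$. We shall prove the following statement.

\medskip\noindent
\emph{Let $v$ be a positive kernel that obeys Eqs.~\eqref{win} and \eqref{crit} for $3\le N_C\le\infty$. Then for every $N_C$ the amplitude has exactly two poles in $\Lambda$, counted on both sheets and with multiplicity. No pole enters or leaves $\Lambda$ as $N_C$ varies. For $N_C\to\infty$ the two poles form a conjugate pair on the second sheet, with}
\begin{equation}\label{narrow}
M_{\rm pole}\to\sqrt{s_1}\,,\qquad\Gamma=\frac{3\pi R\,\rho(s_1)}{\sqrt{s_1}\,N_C}\,[1+o(1)]\,.
\end{equation}
With the leading scaling, $v$ and $a$ do not depend on $N_C$, and the hypotheses need only be checked at $N_C=3$.

\medskip
A pole requires $vG=\nu>0$. We show that the phases of $v$ and $G$ cannot cancel on the boundary of $\Lambda$. By reflection it suffices to treat the upper arc.

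We begin with the kernel. In the variable $y$ the arc is the ray $y=y_1+\tau e^{-i\gamma}$, $\tau>0$. For real $y'$, the number $1/(y-y')$ lies on the circle with center $ir$ and radius $r=1/(2\tau\sin\gamma)$. Therefore
\begin{equation}\label{circle}
-\frac{\sin^2(\beta/2)}{\tau\sin\gamma}\le\im\frac{e^{-i\beta}}{y-y'}\le\frac{\cos^2(\beta/2)}{\tau\sin\gamma}\,.
\end{equation}
In Eq.~\eqref{rep} we keep the weight $\hat h^2$ at $y_1$ exactly and apply the lower bound to the rest of the measure:
\begin{equation}\label{margin}
\frac{\im(e^{-i\beta}v)}{v'(s_A)}\ge\frac{\hat h^2\sin(\gamma-\beta)}\tau-\frac{(1-\hat h^2)\sin^2(\beta/2)}{\tau\sin\gamma}
=\frac{\hat h^2\cos^2(\pi/12)-\sin^2(\beta/2)}{\tau\sin\gamma}\,.
\end{equation}
Here we used $\sin\gamma\sin(\gamma-\beta)=\sin^2(\gamma-\beta/2)-\sin^2(\beta/2)$. The right-hand side is positive by Eq.~\eqref{crit}. Whatever the remaining spectrum, we thus have
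\begin{equation}\label{argv}
\beta<\arg v<\pi\qquad\text{on the arc.}
\end{equation}

For the loop function, the Appendix shows that
\begin{equation}\label{argG}
\im\big[e^{i\beta}G^{\rm II}(s)\big]\ge\im\big[e^{i\beta}G^{\rm II}(s_1)\big]=|G^{\rm II}(s_1)|\sin[\beta-\alpha(s_1)]\ge0
\end{equation}
in the closed upper half of $\Lambda$. So either $G^{\rm II}=0$ or $-\beta\le\arg G^{\rm II}\le\pi-\beta$, and by Eq.~\eqref{argv} the product $vG^{\rm II}$ is never positive on the arc. Neither is $vG^{\rm I}$, since both factors lie in the upper half-plane.

Next we count the poles. The variable $q=\sqrt{s-s_+}$ unfolds the two sheets. The function
\[
D(q)=(s_1-s)(\nu-vG)
\]
is analytic around the closure of the preimage of $\Lambda$, and its zeros in that preimage are the poles of $T$. We have just seen that $D\ne0$ on the arcs. At the end points, $D=\nu(s_1-s_A)\neq0$ and $D=-RG(s_1)\ne0$. For fixed $v$ and $a$, the argument principle then shows that the number of zeros is the same for all $\nu>0$.

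For $\nu\to\infty$ we have $D/\nu\to s_1-s$, which has two simple zeros in $q$. Near the closed region there are thus exactly two zeros of $D$, namely
\begin{equation}\label{shift}
s=s_1-\frac R\nu\,|G^{\rm II}(s_1)|\,e^{\mp i\alpha(s_1)}+O(\nu^{-2})\,.
\end{equation}
Both lie inside $\Lambda$, because $\alpha(s_1)\le\beta<\gamma$. The number of poles is therefore two for every admissible $v$, $a$ and $\nu$.

When $N_C$ varies, the zeros and the boundary move continuously and never meet. The estimate \eqref{shift} is uniform near $1/N_C=0$ and yields Eq.~\eqref{narrow}. Complex poles cannot lie on the first sheet, where $vG^{\rm I}$ is not positive off the real axis. This completes the proof.

\medskip
With the leading scaling, the count also fixes the route taken by a bound state. Follow the real function $vG$ from $s_A$ to $s_+$ on the first sheet and back on the second. It vanishes at both ends, and it is positive and increasing at threshold. Since it takes each positive value at most twice, its positive part has a single critical point, a maximum on the second sheet. The bound state therefore turns into a virtual state at $N_C=3v(s_+)G_0$. It then meets the second virtual pole strictly below threshold, as is generic for $S$ waves~\cite{HPR}, and the pair moves into the complex plane. Up to this stage the motion resembles that found in Ref.~\cite{GMY}. The pair must nevertheless return to the real axis at $s_1$.

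The result extends in three directions.
\begin{itemize}
\item If $s_1$ lies between the threshold and the lower edge $s_*$ of the window, it holds with $\delta_1$ replaced by $\pi-\alpha(s_*)$. Indeed, $\Lambda$ is contained in the lens that ends at $s_*$, so $\im(e^{i\beta}G^{\rm II})\ge0$ still holds, and with it $\alpha(s_1)\le\beta$.
\item The count and the limit \eqref{shift} use positivity only through Eq.~\eqref{argv}. They survive the addition to $v$ of any real-analytic term that is regular around the closed lens, vanishes at $s_A$, and is smaller in modulus on the arc than $v'(s_A)$ times the right-hand side of Eq.~\eqref{margin}. Such a term preserves $\im v>0$, since $\im v\ge v'(s_A)\hat h^2\sin\gamma/\tau$ and $\sin\gamma>\sin(\gamma-\beta)$. Its behavior at high energies is irrelevant.
\item Closed channels can be included if the matrix kernel has the Herglotz property. With $G_r={\rm diag}(0,G_2^{\rm I},\dots)$, the elastic amplitude has the form \eqref{Tv} with the kernel $[(v^{-1}-G_r/\nu)^{-1}]_{11}$, which again obeys (i). The other hypotheses then refer to this effective kernel.
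\end{itemize}

\subsection{Optimality of the criterion}

Fix $s_A$, $s_1$ and $a$, with $s_1$ in the window and $\delta_1\ge\pi/2$. We show that \emph{for every $0<\hat h<\cos(\delta_1/2)$ there is a positive kernel for which a pole that starts in $\Lambda$ does not end at $s_1$.} Take the $N_C$-independent kernel
\begin{equation}
v_\epsilon=A\Big[\frac{\hat h^2}{y-y_1}+\frac{1-\hat h^2}{y-y_2}\Big],\qquad y_2=y_1-\epsilon\,,\qquad A>0\,,
\end{equation}
which has a second scalar slightly above the first. Put $\beta'=2\arcsin\hat h<\alpha(s_1)$. Choose a half-disc $|y-y_1|\le r_0$, $\im y\le0$, so small that its diameter lies above threshold and $\beta'<\alpha<\pi$ throughout.

At $\epsilon=0$ the kernel has a single pole of unit weight, and Sect.~\ref{s.main} applies. At a sufficiently large $\nu_0$, the trajectory is inside the half-disc, at a point where $y-y_1=AG^{\rm II}/\nu_0$ and hence $\arg(y-y_1)<-\beta'$. We also take $\nu_0$ so large that $|v_\epsilon G^{\rm II}|<\nu_0$ on the semicircle for all $\epsilon<r_0/2$. For $1\le\nu\le\nu_0$ the two poles stay in a compact part of $\Lambda$, where $v_\epsilon$ converges uniformly. By Hurwitz's theorem, this part of the trajectory changes arbitrarily little for small $\epsilon$.

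Now consider the ray $y=y_2+\tau e^{-i\beta'/2}$. The upper bound in Eq.~\eqref{circle}, with $(\beta,\gamma)$ replaced by $(\beta',\beta'/2)$, gives
\[
\im(e^{-i\beta'}v_\epsilon)\le\frac A\tau\Big[\hat h^2\,\frac{\cos^2(\beta'/2)}{\sin(\beta'/2)}-(1-\hat h^2)\sin\frac{\beta'}2\Big]=0\,.
\]
Thus $0<\arg v_\epsilon\le\beta'<\alpha$, and no pole lies on the ray within the half-disc. For small $\epsilon$ the ray separates the pole at $\nu_0$ from $y_1$. For $\nu\ge\nu_0$ the pole cannot cross the ray or the semicircle. It cannot reach the diameter either, since $v_\epsilon$ is real there and $G^{\rm II}$ is not. As $\nu\to\infty$ it must approach a pole of $v_\epsilon$, and the only one available is $y_2$.

For $90^\circ\le\delta_1\le120^\circ$, the critical coupling above which the pole ends on the lightest scalar for all spectra is therefore determined to be
\begin{equation}
\cos\frac{\delta_1}2\le\hat h_{\rm crit}\le1.036\,\cos\frac{\delta_1}2\,.
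\end{equation}

\subsection{Consequences for the physical states}

Table~\ref{t.ex} lists three $DK$ amplitudes with $\sqrt{s_1}=2.5$~GeV and the leading scaling $F^2=\nu F_\pi^2$, $F_\pi=92.2$~MeV. In each of them $a$ is fixed by a bound state at $\sqrt{s_B}=2.318$~GeV. The $DK$ probability at $N_C=3$ is $X=G'/(G'+v'/v^2)$, evaluated at $s_B$ on the first sheet~\cite{comp}. The entries follow from the closed formulae above. They are illustrations and not fits to lattice data.

\begin{table}[ht]\centering
\begin{tabular}{l|ccccc}\hline\hline
Kernel&$s_A$ [GeV$^2$]&$a$&$X$&$\delta_1$&$\hat h$\\\hline
Eq.~\eqref{res}, $g_1=0.68$&2.99&$-1.53$&0.69&$129^\circ$&0.57\\
Eq.~\eqref{res}, $g_1=0.84$&2.94&$-1.46$&0.69&$126^\circ$&0.73\\
Eq.~\eqref{twin}&3.49&$-1.39$&0.71&$123^\circ$&0.98\\\hline\hline
\end{tabular}
\caption{Three positive $DK$ kernels. Here $\Delta^2/s_0=2.81$~GeV$^2$, and Eq.~\eqref{crit} requires $\hat h>0.518$.}\label{t.ex}
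\end{table}

The first two rows contain one resonance and $h_1=0.43$~\cite{GMY}. The value $g_1=0.68$ was estimated from the $D_0^*$ width~\cite{Du}, and $0.84$ is a static lattice result~\cite{BGG}. Both are three-color estimates of the large-$N_C$ coupling. In both cases the criterion is met, so a predominantly molecular $\ds$ evolves into the $c\bar s$ meson.

The third row uses the freedom noted in Refs.~\cite{OO,HJH}. Let $v_0=(3s-2s_0-\Delta^2/s)/(64\pi^2F_\pi^2)$ be the Weinberg-Tomozawa kernel, for which $a_0=-1.95$, and set
\begin{equation}\label{twin}
\frac1v=\frac1{v_0}-\frac1{v_0(s_1)}\,,\qquad a=a_0+\frac1{v_0(s_1)}\,.
\end{equation}
At $N_C=3$ this amplitude coincides at all energies with the usual leading-order one, in which the $\ds$ is dynamically generated. By Sect.~\ref{s.main}, it is this very pole that becomes the narrow state at large $N_C$.

For $D\pi$, a phase shift near $100^\circ$ requires $\hat h>0.67$, whereas the same couplings give $\sqrt3\,g_1/2=0.59$ and $0.73$. Present estimates therefore do not decide the fate of the lighter $D_0^*$.

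\section{Conclusions}\label{s.con}

We have determined analytically where the charm scalar poles of unitarized chiral amplitudes end at large $N_C$. In the coupled-channel NLO amplitude they obey Eq.~\eqref{law} or approach $s=0$. This includes both $(S,I)=(0,1/2)$ poles and is independent of the fit. Once the $\bar qq$ spectrum is included, the $\ds$ and the lighter $D_0^*$ become ordinary narrow mesons whenever Eq.~\eqref{crit} holds. For $90^\circ\le\delta_1\le120^\circ$ the critical coupling equals $\cos(\delta_1/2)$ within $3.6\%$. A large molecular component at $N_C=3$ is thus compatible with a $\bar qq$ end point, and current estimates of the coupling favor this outcome for the $\ds$.

These are statements about the amplitude \eqref{T} and not theorems of QCD. As in Ref.~\cite{GMY}, $t$-channel cuts are absent. The criterion is proved for elastic scattering. It does not cover open $\eta$ channels, which occur in the $U(3)$ theory as the $\eta$ becomes light, or the heavier $D_0^*$ pole. Repulsive couplings to other channels are covered only within the margin \eqref{margin}. A quenched or large-$N_C$ lattice determination of the mass and axial coupling of the lightest $c\bar s$ scalar would provide the input that the criterion needs.

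\section*{Appendix: Phase of the loop function}

Let $s_*$ lie in the window \eqref{win}, $\pi/3\le\beta\le\pi/2$ and $\gamma=5\pi/12+\beta/2$. We prove that
\[
P=\im\big[e^{i\beta}(G^{\rm II}-G_0)\big]
\]
attains its minimum over the closed upper half of the lens with end points $\Delta^2/s_0$ and $s_*$ at the point $s_*$. Lenses with the same $\gamma$ and end points inside this interval are contained in this one, so Eq.~\eqref{argG} follows. Since $P$ is harmonic, the minimum lies on the boundary.

The end points are $z=-1/b$ and $z=z_*$. We write
\[
x=z+\frac1b=|x|e^{i\varphi},\qquad x_*=z_*+\frac1b,\qquad\theta=\xi+i\chi,\qquad\varphi_p=\arg(z+p),
\]
and $\psi=\arg\sinh\theta=(\varphi_1+\varphi_{-1})/2$. One has $\sinh\xi\le|z|\le\cosh\xi$. From $\sinh\theta=\tanh\xi\,\re z+i\coth\xi\,\im z$ we obtain $\varphi\le\psi\le\pi/2$ for $\re z\ge0$, and $\psi\ge\pi/2$ otherwise. On the arc,
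\begin{equation}\label{arc}
|x|=x_*\frac{\sin(\gamma-\varphi)}{\sin\gamma}\,,\qquad\arg(z-z_*)=\pi-\gamma+\varphi\,,\qquad0\le\varphi\le\gamma\,,
\end{equation}
and the tangent has direction $\pi-\gamma+2\varphi$. Differentiating Eq.~\eqref{G} gives, with $d=L\sinh L-b$,
\begin{equation}\label{Gp}
i\frac{dG^{\rm II}}{dz}=\frac{bx\,(\pi-iW)}{(z+b)^2\sinh\theta}\,,\qquad W=\theta+W_2\,,\qquad W_2=\frac{(z-d)\sinh\theta}{bx}\,.
\end{equation}
All the arcs lie in the disc with center $x_*/2-1/b+ix_*/(2\sqrt3)$ and radius $x_*/\sqrt3$, taken at the largest $x_*$. This gives the last three columns of Table~\ref{t.c}.

\begin{table}[ht]\centering
\begin{tabular}{c|cccc|ccc}\hline\hline
&$b$&$c$&$d$&$z_*$&$|z|\le$&$-\re z\le k$&$\varphi_b\le$\\\hline
$DK$&2.015&0.769&0.304&$[1.279,1.497]$&1.92&$k=0.66$&$40^\circ$\\
$D\pi$&6.801&2.246&10.72&$[3.023,4.471]$&5.21&$k=0.51$&$26^\circ$\\\hline\hline
\end{tabular}
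\caption{Kinematical constants and bounds on the lens.}\label{t.c}
\end{table}

\paragraph{The arc with $0<\varphi\le5\pi/12$.}
The tangential and inward derivatives of $P$ are $|dG^{\rm II}/dz|$ times $\sin\Psi$ and $\cos\Psi$, respectively, where
\[
\Psi=\frac\pi{12}+\frac\beta2+B+\arg(\pi-iW)\,,\qquad B=3\varphi-2\varphi_b-\psi\,.
\]
A minimum requires $\pi-iW=0$ or $\Psi\in2\pi\mathbb Z$. We show that
\begin{equation}\label{two}
-\frac\pi{12}\le B\le\frac{5\pi}6\,,\qquad\re(e^{i\pi/6}W)<\frac\pi2\,.
\end{equation}
The second inequality says that $\pi-iW$ is nonzero, with argument in $(-\pi/6,5\pi/6)$. Together they give $0<\Psi<2\pi$, which excludes a minimum.

The upper bound on $B$ follows from $\psi\ge\varphi$. For the lower bound, note that $\varphi_b\le5\varphi/8$ is equivalent to
\[
\frac{|x|}{b-1/b}\le\frac{\sin(5\varphi/8)}{\sin(3\varphi/8)}\,.
\]
The left side is below $1.52$, because $|x|\le2x_*/\sqrt3$. The right side decreases with $\varphi$ and exceeds $1.54$ at $5\pi/12$. Using also $\varphi_1\le\varphi$, we find $B\ge5\varphi/4-\varphi_{-1}/2$.

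If $\varphi\ge\pi/6$, then $\varphi_{-1}\le\arg(z-z_*)\le5\pi/12+\varphi$, so $B\ge3\varphi/4-5\pi/24\ge-\pi/12$. If $\varphi\le\pi/6$, then $|x|\ge x_*$ and
\[
\varphi_{-1}\le\arg\Big(x_*e^{i\varphi}-1-\frac1b\Big)=\frac\varphi2+\arctan\Big(\frac{x_*+1+1/b}{z_*-1}\tan\frac\varphi2\Big)\le\frac\varphi2+\arctan(6.2\,\varphi)\,.
\]
Here we used that the fraction is below 12 and $\tan(\varphi/2)\le0.512\,\varphi$. Thus $B\ge\varphi-\frac12\arctan(6.2\,\varphi)$. This function is smallest at $6.2\,\varphi=\sqrt{2.1}$, where it exceeds $-0.25>-\pi/12$.

We turn to the term $\theta$ in $W$. The lens lies in the disc $|z-iz_*/\sqrt3|\le2z_*/\sqrt3$, in whose upper part
\[
\ln\frac{|z|}{z_*}\le{\rm arsinh}\frac{\sin\varphi_0}{\sqrt3}\le\frac{\varphi_0}{\sqrt3}\,.
\]
For $\chi\le\pi/4$ we write $\theta=\ln2z-\ln(1+e^{-2\theta})$. The last logarithm lies in the closed fourth quadrant, so
\[
\re(e^{i\pi/6}\theta)\le\re(e^{i\pi/6}\ln2z)\le\frac{\sqrt3}2\ln2z_*<\begin{cases}0.95&(DK),\\1.90&(D\pi).\end{cases}
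\]
For $\chi\ge\pi/4$, the bound $\sinh\xi\le|z|$ gives the smaller values $0.83$ and $1.65$.

It remains to estimate $W_2$. For $DK$ we have $-1/b<d<z_*$, so $0\le\arg[(z-d)/x]\le5\pi/12$ by Eq.~\eqref{arc}. Also $\psi\le3\pi/4$, since $\re z>-1$. If $\psi\ge\pi/3$, it follows that $\re(e^{i\pi/6}W_2)\le0$. Otherwise $\re z>0$ and $|z-d|\le|x|$, and
\[
\re(e^{i\pi/6}W_2)\le\frac{\re(e^{i\pi/6}\sinh\theta)}b\le\frac{\tanh\xi}b\,\re(e^{i\pi/6}z)\le\frac{0.89}b\,\frac{\sqrt3}2z_*<0.58\,,
\]
where the third step uses $\arg(z-z_*)\ge\pi/3$.

For $D\pi$, Eq.~\eqref{arc} gives $|x|\ge1.64$, so that $|z|\ge1.49$ and $e^{-\xi}<0.39$. From $\sinh\theta=x-1/b-e^{-\theta}$ we get $|\sinh\theta/x-1|<1/3$. Since $|z|<d/2$, the argument of $e^{i\pi/6}(d-z)$ lies in $[0,\pi/6]$. Moreover $|d-z|>5.5$, and therefore
\[
\re(e^{i\pi/6}W_2)\le-\frac{5.5}b\Big(\frac{\sqrt3}2-\frac13\Big)<-0.43\,.
\]
The totals for $W$ are $1.53$ and $1.47$. Both are below $\pi/2$, which proves Eq.~\eqref{two}.

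\paragraph{The arc with $\varphi\ge5\pi/12$.}
With $\omega=-i\theta$, Eq.~\eqref{G} becomes
\begin{equation}\label{Q}
G^{\rm II}-G_0=\frac{Q\sin\omega}{z+b}\,,\qquad Q=\pi+\omega-c\tan\frac\omega2=\pi+\chi-i\xi-c\,\frac{\sin\chi-i\sinh\xi}{\cos\chi+\cosh\xi}\,.
\end{equation}
On this part of the arc $|x|\le\sqrt{2/3}\,x_*$. For $DK$ this implies $\re z<0$, and we have $\xi\le1.41$. For $D\pi$ it implies $\xi\le2.08$. Since $\cos\chi\ge-k$,
\[
\re Q\ge\pi+\chi-c\tan\frac\chi2\,,\qquad-\xi+c\tanh\frac\xi2\le\im Q\le\frac c{\sqrt{1-k^2}}\,.
\]
Both lower bounds are concave, so it suffices to evaluate them at the ends of their ranges. Furthermore, $\arg\sin\omega=\psi-\pi/2=\frac12\arg(1-z^2)\le\frac12\arcsin k$. The resulting bounds are
\begin{center}
\begin{tabular}{c|cccc}\hline\hline
&$\re Q\ge$&$\im Q$&$\arg Q$&$\arg\sin\omega$\\\hline
$DK$&$\pi$&$[-0.95,1.03]$&$[-17^\circ,19^\circ]$&$[0^\circ,21^\circ]$\\
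$D\pi$&$1.30$&$[-0.34,2.62]$&$[-15^\circ,64^\circ]$&$[-15^\circ,16^\circ]$\\\hline\hline
\end{tabular}
\end{center}
Including $\varphi_b$, the argument of $G^{\rm II}-G_0$ lies between $-57^\circ$ and $80^\circ$. Hence $P>0$ on this part of the arc.

\paragraph{The real segment.}
For $-1/b\le z\le1$, Eq.~\eqref{Q} and the same bound on $\re Q$ give $P\ge0$. For $1\le z\le z_*$ we have
\[
P=(\re G-G_0)\sin\beta-\pi\rho\cos\beta\,,
\]
where $\rho$ is increasing. By Eq.~\eqref{Gp}, the sign of $d\,\re G/dz$ is opposite to that of the increasing function $\theta\coth(\theta/2)+(b-1)\theta\coth\theta+z-d$. So $\re G$ takes its minimum at an end of the interval. At $z_*$,
\[
\re G-G_0=\frac{z_*-1}{z_*+b}\Big(c-\theta\coth\frac\theta2\Big)<0\,,
\]
because $\theta\coth(\theta/2)$ exceeds $2$ for $DK$ and $2.49$ for $D\pi$. Thus $P\ge P(z_*)$ on this interval, and $P(z_*)<0$. The minimum of $P$ over the closed upper half of the lens is therefore $P(z_*)$, as claimed.

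\end{document}
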